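# The Price of Non-stationarity in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A decision maker minimizes a sequence of convex functions on a $d$-dimensional ball from noisy values. The functions change by at most $V$ in total over $T$ epochs. We ask how the minimax regret depends on $d$, and prove that, up to a logarithmic factor, it is at least of order
$$\min\{\,T,\;\; d^{2/5}V^{1/5}T^{4/5},\;\; d^{5/6}V^{1/3}T^{2/3}\,\}.$$
Hence restarted one-point gradient descent, despite its $T^{4/5}$ rate, is minimax optimal for $T/V$ up to nearly $d^{13/4}$. We then give a polynomial-time policy that attains the third term on an affine-invariant class of costs containing the hard instances. This determines the minimax regret of that class in every regime, up to logarithms. The policy learns the shape of the cost and the location of its minimizer on two different time scales. By contrast, the guarantee obtained by restarting an online optimization algorithm cannot have a dimension exponent below $8/9$. For arbitrary convex costs and large $T/V$, a gap of $d^{1/6}$ remains.

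## 1 Introduction and Overview

**Background and motivation.** Besbes, Gur and Zeevi (2015) introduced the variation budget as a model of changing costs. They also proposed a general principle: take an algorithm for adversarial online convex optimization (OCO) and restart it periodically. They proved this rate optimal in three settings.

The fourth setting, general convex costs observed through noisy values, was left open. There they obtained regret of order $V^{1/5}T^{4/5}$, and conjectured that restarting an optimal OCO algorithm would again be optimal. In fixed dimension, later work on convex bandits confirms this up to logarithms, with rate $V^{1/3}T^{2/3}$.

**The role of the dimension.** The dimension is the main obstacle when only cost values are observed, and its effect on the regret has remained unknown. The best coefficient of $V^{1/3}T^{2/3}$ was known only to lie between $d^{2/3}$ and $d$. It was also unknown whether the $T^{4/5}$ rate reflects a real difficulty, and whether restarting loses anything as $d$ grows.

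**Overview of the main contributions.**

*1. A lower bound.* Theorem 1 proves the bound displayed in the abstract. It holds already for *norm costs* $\|Ax-b\|$ with unknown $A$ and $b$, such as the root-mean-square error of a linear rule.

*2. A matching policy.* Theorem 2 gives regret $\widetilde O(\rho^{1/6}d^{5/6}V^{1/3}T^{2/3})$ for $\rho$-*regular* costs. Norm costs and convex quadratics are regular with constant $\rho$, however ill-conditioned they are.

*3. The price of non-stationarity.* The two theorems give the following picture.

| Regime | Regular costs ($\rho$ constant) | All convex costs |
|---|---|---|
| $T/V\le d^2$ | $T$ | $T$ |
| $d^2\le T/V\le d^{13/4}$ | $d^{2/5}V^{1/5}T^{4/5}$ | $d^{2/5}V^{1/5}T^{4/5}$ |
| $T/V\ge d^{13/4}$ | $d^{5/6}V^{1/3}T^{2/3}$ | between $d^{5/6}V^{1/3}T^{2/3}$ and $d\,V^{1/3}T^{2/3}$ |

**Table 1: Order of the minimax regret, omitting logarithms.** The bottom right entry is not resolved here.

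*4. A limit of the restarting principle.* On norm costs, its guarantee is at least $d^{8/9}V^{1/3}T^{2/3}$ up to logarithms, for every subroutine and batch size (Proposition 2). The reason is that nature pays more to change the shape of a cost than to move its minimizer. Knowledge of the shape therefore stays valid longer, and a single restart discards it too early.

**Relation to literature.** One-point gradient descent is due to Flaxman et al. (2005). Static regret of order $\mathrm{poly}(d)\sqrt T$ was obtained by Bubeck and Eldan (2016) and Bubeck et al. (2017), and improved to $\widetilde O(d^{3/2}\sqrt T)$ by Bakhtiari et al. (2026). Restarting the last of these gives the coefficient $d$. Liu et al. (2025) prove the lower bound with coefficient $d^{2/3}$, and match it for smooth strongly convex costs. Wang (2022) treats an unknown budget for such costs.

The closest work is Rajaraman and Han (2026). For a *fixed* cost they prove a regret lower bound of order $\min\{\sqrt d\,T^{3/4},d^{4/3}\sqrt T\}$ when $T\gtrsim d^2$. Their construction hides a target behind an unknown linear map. They also match the bound on their parametric family by learning the map first.

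Our hard instances adapt their construction. The new features are that the map and the target change at different rates, and an argument that controls what is learned about the map across many targets. That argument uses the passage from Fisher information to entropy through a logarithmic Sobolev inequality, as in Aras et al. (2019).

Our routine for learning the shape is a variant of the Gaussian online Newton method of Lattimore and György (2023), Fokkema et al. (2024) and Bakhtiari et al. (2026). We stop it early and use its covariance as a preconditioner at a finer accuracy.

**Structure of the paper.** §2 formulates the problem. §3 gives the lower bound and §4 the policy. §5 combines them and examines restarting, and §6 concludes. Proofs are in Appendices A and B.

## 2 Problem Formulation

**Preliminaries.** Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$, and let $\mathcal X=2\mathbb B$ be the action set. Write $\|x\|_P^2=x^\top Px$ and $f^*=\min f$, and call $f(y)-f^*$ the *gap* of $y$. The letters $c,C$ denote positive absolute constants.

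The class $\mathcal F$ consists of the convex $f:\mathbb R^d\to\mathbb R$ that are 1-Lipschitz on $\mathcal X$, satisfy $|f(x)|\le1+\|x\|^2$ everywhere, and have a minimizer in $\mathbb B$.

In epoch $t$, a possibly randomized, non-anticipating policy selects $X_t\in\mathcal X$ and observes $f_t(X_t)+\xi_t$. The $\xi_t$ are independent standard normal variables. The horizon $T$ and the budget $V\in[1,T]$ are known. For $\mathcal C\subseteq\mathcal F$, the minimax regret is
$$\mathcal R^*(\mathcal C)=\inf_\pi\ \sup\Big\{\mathbb E^\pi\sum_{t=1}^T\big(f_t(X_t)-f_t^*\big)\ :\ f_t\in\mathcal C,\ \ \sum_{t=2}^T\sup_{\mathcal X}|f_t-f_{t-1}|\le V\Big\}.$$

**Regular costs.** For $P\succ0$ and $Z\sim N(0,I_d)$, define
$$F_f(\mu,P)=\mathbb E f(\mu+P^{-1/2}Z),\qquad H_f(\mu,P)=\nabla_\mu^2F_f(\mu,P).$$
We call $f$ **$\rho$-regular** if the following holds for all $\mu$ and $P$, with $s=F_f(\mu,P)-f^*$. For every minimizer $x^*$ and every $y$ of gap at most $s$,
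$$\|y-x^*\|^2_{H_f(\mu,P)}\le\rho\,s\log\big(e+\|y-x^*\|_P\big).\tag{1}$$
In words, the curvature seen by Gaussian samples is consistent with the extent of the corresponding sublevel set. The condition is invariant under affine changes of coordinates.

Let $\mathcal F_\rho$ be the set of $\rho$-regular members of $\mathcal F$. Let $\mathcal N$ be the set of members of $\mathcal F$ of the form $\|Ax-b\|$.

**Proposition 1 (Examples of regular costs).** *There is an absolute constant $\rho_0$ such that $\mathcal N\subseteq\mathcal F_{\rho_0}$. If $H_0\preceq\nabla^2f\preceq\kappa H_0$ everywhere, for some matrix $H_0\succeq0$, then $f$ is $2\kappa$-regular.*

The policy need not know $A$ or $H_0$, and these may change over time.

**What restarting gives.** Let an OCO algorithm have worst-case regret $\mathcal G(\Delta)$ against the best fixed action over $\Delta$ epochs. Besbes et al. (2015, Proposition 2) show that restarting it every $\Delta$ epochs gives regret at most
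$$\lceil T/\Delta\rceil\,\mathcal G(\Delta)+2\Delta V.\tag{2}$$
One-point gradient descent has $\mathcal G(\Delta)\le C\sqrt d\,\Delta^{3/4}$. The algorithm of Bakhtiari et al. (2026, Theorem 1) has $\mathcal G(\Delta)=\widetilde O(d^{3/2}\sqrt\Delta)$. Optimizing $\Delta$ gives
$$\mathcal R^*(\mathcal F)\le C\min\{T,\ d^{2/5}V^{1/5}T^{4/5}\},\qquad \mathcal R^*(\mathcal F)=\widetilde O\big(d\,V^{1/3}T^{2/3}\big).\tag{3}$$

## 3 A Lower Bound on Achievable Performance

**Theorem 1 (Lower bound).** *There are absolute constants $c,d_0$ such that, for all $d\ge d_0$ and $1\le V\le T$,*
$$\mathcal R^*(\mathcal N)\ \ge\ c\,\min\Big\{T,\ \ d^{2/5}V^{1/5}T^{4/5},\ \ \frac{d^{5/6}}{(\log d)^{1/3}}V^{1/3}T^{2/3}\Big\}.$$

**Key ideas behind the proof.** Split an action into halves $(x,y)$. The cost has slope $K\varepsilon$ away from a hidden subspace $y=Wx$. Along that subspace it has slope of order $\varepsilon$, toward a target $u$.

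A policy that does not know $W$ needs $n\approx d^2K^2/\varepsilon^2$ epochs to find $u$. Learning $W$ instead costs regret of about $d^3/(K\varepsilon)$.

Nature pays $\varepsilon$ to redraw $u$ and about $K\varepsilon$ to redraw $W$. It therefore redraws $u$ after each batch of $n$ epochs, and $W$ after every $K$ batches. Learning $W$ is not worthwhile as long as $d^3/(K\varepsilon)\gtrsim Kn\varepsilon$, that is, $K\lesssim d^{1/4}$. The budget requires $\varepsilon/n\lesssim V/T$, which gives $\varepsilon\approx(d^{5/2}V/T)^{1/3}$. Redrawing the whole stationary instance in every batch would give only the exponent $7/9$.

## 4 A Policy with Two Time Scales

Fix $\rho\in[1,d]$. Let $L=\lceil C_0\log(2dT)\rceil$ for a large absolute constant $C_0$, and let $R^2=\rho dL^4$.

A **geometry** is a pair $(\mu,P)$ with $\mu\in\mathbb B$ and $P\succeq(dL/2)I$. It **fits $f$ at level $\ell$** if

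- $F_f(\mu,P)-f^*\le\ell$, and
- $\|y-y'\|_P\le R$ for all $y,y'\in\mathbb B$ of gap at most $\ell$.

The geometry $(0,dL\cdot I)$ fits every $f\in\mathcal F$ at level 4.

To **probe** a point is to play it and record the observation as $Y_t$. If the point lies outside $\mathcal X$, we play $0$ instead and set $Y_t=0$. We also set $Y_t=0$ if the observation exceeds $\sqrt L$ in absolute value. Below, the $Z_t$ are independent $N(0,I_d)$ vectors, and $\Pi^P_{\mathcal K}$ is projection onto $\mathcal K$ in $\|\cdot\|_P$.

---

**Descent.** Inputs: $a\in\mathbb B$, a geometry $(\mu,P)$, a factor $\lambda\in(0,1)$, and an accuracy $\alpha$. The routine runs for $k$ epochs, by default $k=\lceil16R^2L^2d/(\lambda\alpha)^2\rceil$.

1. Set $x_1=a$ and $\mathcal K=\{x\in\mathbb B:\|x-a\|_P\le R\}$.
2. For $t=1,\dots,k$, probe $(1-\lambda)x_t+\lambda(\mu+P^{-1/2}Z_t)$ and set
$$x_{t+1}=\Pi_{\mathcal K}^P\Big(x_t-\frac{R}{L\sqrt{dk}}\,Y_tP^{-1/2}Z_t\Big).$$
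3. Return the average $a'$ of the points $(1-\lambda)x_t+\lambda\mu$, and the average $\bar Y$ of the $Y_t$.

---

**Shape.** Inputs: a level $\ell\le2$ and an estimate $\hat F$ of the minimal cost. Put
$$h=L^3/\ell,\qquad M=\lceil20h/\ell\rceil,\qquad\gamma=\ell/(d^2L^7),\qquad\eta=2\rho L\gamma.$$
Start from $x_1=0$ and $P_1=dL\cdot I$. For trials $i=1,\dots,d^3L^6$:

1. Probe $x_i+P_i^{-1/2}Z_t$ repeatedly, until the sum of $Y_t-\hat F-\ell/2$ over the trial reaches $h$. If this does not happen within $M$ probes, return $(x_i,P_i)$.
2. Otherwise, summing over the trial, set
$$P_{i+1}=P_i+\gamma\sum_tY_tP_i^{1/2}(Z_tZ_t^\top-I)P_i^{1/2}.$$
Report failure unless $P_{i+1}\succeq(dL/2)I$.
3. Set $x_{i+1}=\Pi_{\mathbb B}^{P_{i+1}}\big(x_i-\eta P_{i+1}^{-1}P_i^{1/2}\sum_tY_tZ_t\big)$.

Report failure if no trial returns.

---

Now set
$$K=\lceil16(d/\rho)^{1/4}\rceil,\qquad\varepsilon_*=(\rho d^2K^2L^{10}V/T)^{1/3}.$$
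If $\varepsilon_*>4/K$, use restarted one-point gradient descent. Otherwise, let $\ell_j=4\cdot2^{-j}$ and $\varepsilon_j=\ell_j/K$, and let $J$ be the largest index with $\varepsilon_J\ge\varepsilon_*$. Put $\varepsilon=\varepsilon_J$ and $n=\lceil\rho d^2K^2L^{10}/\varepsilon^2\rceil$.

---

**Two-scale policy.** Divide time into cycles of $K+1$ batches, each of $n$ epochs. In each cycle:

1. *First batch (shape).* Set $(\mu_0,P_0)=(0,dL\cdot I)$. For $j=1,\dots,J$:
   - Run Descent from $a=\mu_{j-1}$ with geometry $(\mu_{j-1},P_{j-1})$, $\lambda=1/64$ and $\alpha=\ell_j/64$. Let $\hat F_j=\bar Y$.
   - Let $(\mu_j,P_j)$ be the output of Shape$(\ell_j,\hat F_j)$. On failure, keep $(\mu_{j-1},P_{j-1})$.

   Play $\mu_J$ for the rest of the batch.
2. *Each later batch (location).* Set $a_0=0$. For $j=0,\dots,J$, run Descent from $a_j$ with geometry $(\mu_j,P_j)$, $\lambda=1/K$ and $\alpha=\varepsilon_j$, and let $a_{j+1}=a'$. Lengthen the last run to fill the batch.

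---

**Theorem 2 (Performance of the two-scale policy).** *For $1\le\rho\le d$ and $1\le V\le T$, the policy above shows that*
$$\mathcal R^*(\mathcal F_\rho)\le C\log^6(2dT)\ \rho^{1/6}d^{5/6}V^{1/3}T^{2/3}.$$

**Key ideas behind the proof.** Shape finds a geometry at level $\ell=K\varepsilon$ with regret about $d^3/\ell$, and that geometry survives a drift of order $\ell$. Shrunk by the factor $K$, it lets Descent reach accuracy $\varepsilon$ in about $\rho d^2K^2/\varepsilon^2$ epochs. One run of Shape thus serves $K$ batches.

The main difficulty is that nature may spend much of its budget inside one cycle and invalidate the geometry. This is why the policy keeps a geometry at every level. If a cycle has variation $\omega$, the levels above $\omega$ remain valid, and runs at finer levels cannot do much worse than their starting points. The extra loss is then of order $\omega/K$ per epoch rather than $\omega$.

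## 5 Rate Optimality and the Limits of Restarting

Theorems 1 and 2, Proposition 1 and (3) give the following.

**Corollary 1 (Minimax regret).** *Let $d\ge\max\{d_0,\rho_0\}$.*

1. *If $\mathcal N\subseteq\mathcal C\subseteq\mathcal F_{\rho_0}$, then for all $1\le V\le T$, up to factors polylogarithmic in $dT$,*
$$\mathcal R^*(\mathcal C)\asymp\min\{T,\ d^{2/5}V^{1/5}T^{4/5},\ d^{5/6}V^{1/3}T^{2/3}\}.$$
2. *If $T/V\le d^{13/4}(\log d)^{-5/2}$, then up to absolute constants,*
$$\mathcal R^*(\mathcal F)\asymp\min\{T,\ d^{2/5}V^{1/5}T^{4/5}\}.$$

By part 2, the $V^{1/5}T^{4/5}$ policy of Besbes et al. cannot be improved in high dimensions. For longer horizons, their reduction to OCO falls short.

**Proposition 2 (The restarting guarantee is not tight).** *Let $d\ge d_0$ and $T/V\ge d^{11/3}$. For every OCO algorithm on $\mathcal N$ and every batch size $\Delta$, the quantity in (2) is at least*
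$$c\,d^{8/9}(\log d)^{-4/9}V^{1/3}T^{2/3}.$$

This exceeds the minimax regret by a factor $d^{1/18}$, up to logarithms. The statement concerns the guarantee (2): no improvement in OCO algorithms can make that reduction rate optimal in $d$.

## 6 Concluding Remarks

**Arbitrary convex costs.** For $T/V\ge d^{13/4}$, our upper bound needs regularity. It is used only in the analysis of Shape, to prevent the ellipsoid from contracting along a direction in which the sublevel set is long. A general sublevel set may have a long thin spike that Gaussian samples almost never reveal. We do not know whether such costs raise the exponent above $5/6$.

**The budget.** The policy uses $V$ to choose $n$. Attaining the same dependence on $d$ without that knowledge is not addressed here.

## Appendix A: Proofs of main results

Bounding a Gaussian density by its maximum gives, for $\Gamma\sim N(0,I_k/m)$ and any $w$,
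$$\mathbb P(\|\Gamma-w\|\le r)\le(er^2m/k)^{k/2}.\tag{A-1}$$
This is at most $e^{-m}$ when $k=m$ and $r=1/5$. It is at most $e^{-m/2}$ when $k\ge m/2$ and $r=1/10$.

We begin with a lemma on adaptive observations of a Gaussian matrix. Let $\Theta$ be a $p\times m$ matrix with independent $N(0,1/m)$ entries, independent of side information $\mathcal H_0$. For $t=1,\dots,N$ we observe
$$Y_t=g_t(\Theta z_t)+\xi_t,\qquad\mathcal H_t=\sigma(\mathcal H_0,Y_1,\dots,Y_t).$$
Here the $\xi_t$ are fresh standard normal variables. The vector $z_t$ and the 1-Lipschitz function $g_t$ are determined by $\mathcal H_{t-1}$, and $\|z_t\|^2\le\Lambda$.

Put $D_t=\sum_{s\le t}z_sz_s^\top$ and start with the projector $Q=I$. After each epoch $t$, while $QD_tQ$ has an eigenvalue at least $\Lambda$, remove a corresponding unit eigenvector from the range of $Q$. Let $e_1,\dots,e_\kappa$ be the removed vectors and $\tau_1\le\dots\le\tau_\kappa$ their removal times. Let $Q_t$ be the projector after epoch $t$.

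**Lemma 1 (Directions that remain unknown).**

1. *Let $E$ be an event determined by $(\mathcal H_N,\Theta)$. Suppose that, for every value of $\mathcal H_N$ and $\Theta(I-Q_N)$, it has probability at most $e^{-h}$ when $\Theta Q_N$ is drawn afresh from the prior. Then $\mathbb P(E)\le(\Lambda+1)/h$.*
2. *Let $p=m$, and let $\hat w_k$ be determined by $\mathcal H_{\tau_k}$ and $\Theta(I-e_ke_k^\top)$. The expected number of $k\le\kappa$ with $\|\Theta e_k-\hat w_k\|\le1/5$ is at most $\Lambda/m+1$.*
3. *The vectors $a^k=(\langle z_t,e_k\rangle\mathbf 1\{t\le\tau_k\})_{t\le N}$ are orthogonal and satisfy $\|a^k\|^2\ge\Lambda$. Moreover, $2^\kappa\le\det(I+D_N/\Lambda)$.*

**Proof.** The gradient in $\Theta$ of the log-likelihood after $t$ epochs is almost surely
$$S_t=\sum_{s\le t}\xi_s\nabla g_s(\Theta z_s)z_s^\top.$$
Since $\xi_t$ is fresh and $g_t$ is 1-Lipschitz,
$$\mathbb E\|S_tQ_{t-1}\|_F^2\le\mathbb E\|S_{t-1}Q_{t-1}\|_F^2+\mathbb E\|Q_{t-1}z_t\|^2.$$
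Removing $e_k$ lowers $\|S_{\tau_k}Q\|_F^2$ by $\|S_{\tau_k}e_k\|^2$. Every removed eigenvalue is at most $2\Lambda$, so
$$\sum_t\|Q_{t-1}z_t\|^2=\operatorname{tr}(Q_ND_N)+\sum_ke_k^\top D_{\tau_k}e_k\le2\Lambda m.$$
Therefore
$$\mathbb E\Big[\|S_NQ_N\|_F^2+\sum_{k\le\kappa}\|S_{\tau_k}e_k\|^2\Big]\le2\Lambda m.\tag{A-2}$$

Let $\tau$ be a stopping time and $\Pi$ an $\mathcal H_\tau$-measurable projector. Given $\mathcal H_\tau$ and $\Theta(I-\Pi)$, the law $\nu$ of $\Theta\Pi$ has density proportional to the likelihood with respect to its Gaussian prior $\nu_0$. The Gaussian logarithmic Sobolev inequality (Gross, 1975) gives
$$\mathrm{KL}(\nu\|\nu_0)\le\frac1{2m}\mathbb E_\nu\|S_\tau\Pi\|_F^2.$$
If $\nu_0(E)\le e^{-h}$, the data processing inequality gives $\nu(E)\le(\mathrm{KL}(\nu\|\nu_0)+\log2)/h$.

Part 1 follows from (A-2) on taking $\Pi=Q_N$. For part 2, take $\Pi=e_ke_k^\top$ on $\{k\le\kappa\}$, use (A-1), and sum over $k\le m$.

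For part 3, the eigenvector property gives $e_k^\top D_{\tau_k}e_j=0$ for $j>k$, and $\|a^k\|^2\ge\Lambda$. This proves orthogonality. Let $\mathbf Z$ be the matrix with rows $z_t^\top$. The matrix $T_{kj}=\langle a^k/\|a^k\|,\mathbf Ze_j\rangle$ is triangular, with diagonal entries at least $\sqrt\Lambda$. It is a compression of $\mathbf Z$, so
$$\det(I+D_N/\Lambda)\ge\det(I+T^\top T/\Lambda)\ge2^\kappa.$$
The last step is Minkowski's determinant inequality. ∎

**The hard instances.** Let $m=\lfloor d/2\rfloor$, $\delta=1/100$ and $q=\lfloor\delta m/\log m\rfloor$, and assume that $m$ is large. Write actions as $(x,y)\in\mathbb R^m\times\mathbb R^m$, ignoring a spare coordinate. For $K\ge1$ and $\ell=K\varepsilon\le1/52$, define
$$f_{W,u}(x,y)=\Big(\ell^2\|y-Wx\|^2+\varepsilon^2\max\{1,\ \|x\|^2-2\langle u,x\rangle+2\}\Big)^{1/2}.$$
Call $(W,u)$ *valid* if $\|W\|_{\rm op}\le3$ and $\|u\|\le1/4$. In that case
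$$f_{W,u}=\Big(\ell^2\|y-Wx\|^2+\varepsilon^2\|x-u\|^2+\varepsilon^2(2-\|u\|^2)\Big)^{1/2}\in\mathcal N,$$
with minimizer $(u,Wu)\in\mathbb B$. Among valid pairs, changing $u$ moves the function by at most $\varepsilon$ on $\mathcal X$, and changing $W$ moves it by at most $12\ell$.

A *cycle* consists of $B$ batches of $n$ epochs, with cost $f_{W,u_b}$ in batch $b$. The entries of $W$ and of the vectors $8u_b$ are independent $N(0,1/m)$, conditioned on all pairs being valid.

**Lemma 2 (Regret in one cycle).** *Suppose that $BK^3\le q^2/(64m)$ and $n\le\delta m^2K^2/(8\varepsilon^2)$. Then every policy has expected regret at least $c\,\varepsilon Bn$ over the cycle. This holds whatever side information, independent of the cycle's parameters, the policy has.*

**Proof.** Work first under the unconditioned Gaussian prior. Let $r_t=\|y_t-Wx_t\|$, and define
$$\mathcal A=\Big\{\ell^2\sum_{t\in\text{cycle}}r_t^2>\delta mq^2/25\Big\}.$$

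**Step 1 (Learning many directions of $W$ is expensive).** Apply Lemma 1 to the whole cycle, with $\Theta=W$, $z_t=\ell x_t$ and $\Lambda=\delta mq$. The side information includes all the $u_b$ and the policy's randomization. Take
$$\hat w_k=\|a^k\|^{-2}\sum_ta_t^k\big(\ell y_t-W(I-e_ke_k^\top)z_t\big).$$
Then $\hat w_k-We_k=\|a^k\|^{-2}\sum_ta^k_t\,\ell(y_t-Wx_t)$. By part 3 and Bessel's inequality,
$$\sum_k\|\hat w_k-We_k\|^2\le\frac{\ell^2}{\Lambda}\sum_tr_t^2.$$
Outside $\mathcal A$, at most $q$ of these errors therefore exceed $1/5$. By part 2 and Markov's inequality, more than $q$ of them are at most $1/5$ with probability at most $2\delta$. Thus
$$\mathbb P(\kappa>2q,\ \mathcal A^c)\le2\delta.$$

**Step 2 (Other directions are rarely predicted).** Fix a batch $b$. For a subspace $U$ with projector $\Pi_U$, call an epoch of this batch *surprising for $U$* if $\|\Pi_Ux_t\|>5r_t$. Let $U_0$ be the range of the final projector of Step 1. Let $E$ be the event that every subspace of codimension at most $q$ in $U_0$ has more than $n/K^2$ surprising epochs.

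On $E$ we can choose epochs $t_1,\dots,t_q$ in at least $(n/K^2)^q$ ways by the following rule. Choose $t_i$ surprising for $U_{i-1}$. Let $v_i$ be the unit vector along $\Pi_{U_{i-1}}x_{t_i}$, and put $U_i=U_{i-1}\cap v_i^\perp$.

Now fix the actions and the values of $W$ on $U_0^\perp$, and draw $W$ afresh on $U_0$. For a fixed sequence of epochs, the $v_i$ are fixed orthonormal vectors. Surprise at $t_i$ confines $Wv_i$ to a ball of radius $1/5$ whose center is determined by $Wv_1,\dots,Wv_{i-1}$. By (A-1), the sequence obeys the rule with probability at most $e^{-mq}$.

There are $n^q$ sequences. By Markov's inequality, $E$ has probability at most $(K^2e^{-m})^q\le e^{-mq/2}$ under the fresh draw. Part 1 of Lemma 1 gives $\mathbb P(E)\le3\delta$.

If $E$ fails and $\kappa\le2q$, some $U\subseteq\mathbb R^m$ of codimension at most $3q$ has at most $n/K^2$ surprising epochs. For this $U$,
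$$\sum_{t\in\text{batch }b}\frac{\|\Pi_Ux_t\|^2}{1+K^2r_t^2}\le\frac{25n}{K^2}+\frac{4n}{K^2}.\tag{A-3}$$

**Step 3 (The target is not found).** Apply Lemma 1 to batch $b$ alone, with $W$ and the earlier history as side information. The derivative of the cost with respect to $\langle u_b,x_t\rangle$ is at most $w_t=\varepsilon(1+K^2r_t^2)^{-1/2}$ in absolute value. We may therefore take $\Theta=8u_b^\top$, $z_t=w_tx_t/8$ and $\Lambda'=\delta m$. Let $D'$ and $\kappa'$ be the resulting design matrix and number of removals.

The bound on $n$ gives $1+\operatorname{tr}D'/\Lambda'\le m^2$. Under (A-3) it also gives $\operatorname{tr}(\Pi_UD')/\Lambda'\le m/16$. By part 3 and Fischer's inequality for the blocks $U$ and $U^\perp$,
$$2^{\kappa'}\le e^{m/16}m^{6q},\qquad\text{so}\qquad\kappa'\le m/2.$$

Let $\bar x_b$ be the average of $x_t$ over the batch. By part 1 and (A-1),
$$\mathbb P\big(\kappa'\le m/2,\ \|\bar x_b-u_b\|\le1/80\big)\le3\delta.$$
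Combining the three steps,
$$\mathbb P\big(\mathcal A^c,\ \|\bar x_b-u_b\|\le1/80\big)\le8\delta.\tag{A-4}$$

**Step 4 (The incurred regret).** All $B\le m$ pairs are valid with probability at least $0.99$, by the standard tail bounds for Gaussian norms. Assume that they are.

If $\|\bar x_b-u_b\|>1/80$, convexity gives regret at least $cn\varepsilon$ in batch $b$.

On $\mathcal A$, use $r_t\le8$, $f_{W,u}\ge\ell r_t$ and $f_{W,u}^*\le\sqrt2\varepsilon$. The regret of the cycle is then at least
$$\frac{\delta mq^2}{200\ell}-\sqrt2\,\varepsilon Bn\ge\varepsilon Bn,$$
by the two hypotheses of the lemma.

In both cases, the regret is at least $cn\varepsilon$ times the number of $b$ for which the event in (A-4) fails. Its expectation on the event of validity is thus at least $0.9\,cn\varepsilon B$. Conditioning on that event can only increase this value. ∎

**Proof of Theorem 1.** Let $\varepsilon_0=(\delta m^2V/(208T))^{1/3}$. Suppose first that $\varepsilon_0\le1/52$, and set
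$$K=\min\Big\{\Big(\frac{q^2}{128m}\Big)^{1/4},\,(52\varepsilon_0)^{-3/5}\Big\},\quad\varepsilon=K^{2/3}\varepsilon_0,\quad B=\lceil K\rceil,\quad n=\Big\lfloor\frac{\delta m^2K^2}{8\varepsilon^2}\Big\rfloor.$$
Then $K\ge1$, $K\varepsilon\le1/52$, and Lemma 2 applies. Also $13\varepsilon T/V\le n\le26\varepsilon T/V$, so $Bn\le T$.

Nature plays $\lfloor T/(Bn)\rfloor$ independent cycles and then holds the cost fixed. Each cycle uses variation at most $B\varepsilon+12K\varepsilon\le13B\varepsilon$, so the total is at most $13\varepsilon T/n\le V$. The cycles cover at least half of the horizon. By Lemma 2 the expected regret is at least $c\varepsilon T$, where
$$\varepsilon\asymp\min\{m^{1/6}(\log m)^{-1/3}\varepsilon_0,\ \varepsilon_0^{3/5}\}.$$
This is the claimed bound.

If $\varepsilon_0>1/52$, take $K=B=1$, $\varepsilon=1/52$ and $n=\min\{T,\lfloor\delta m^2/(8\varepsilon^2)\rfloor\}$. The variation is zero if $n=T$, and at most $13\varepsilon T/n\le V$ otherwise. The regret is at least $cT$. ∎

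**Proof of Theorem 2.** If $\varepsilon_*>4/K$, then $(d^2V/T)^{1/5}\le(\varepsilon_*^3/K^2)^{1/5}\le\varepsilon_*$, and (3) gives the result. Assume therefore that $\varepsilon_*\le4/K$.

Then $T\ge\rho d^2K^2L^{10}$, and all parameters lie between $T^{-5}$ and $T^5$. Also $nV\le2\varepsilon T$ and $(K+1)n\le16T$. We complete the last cycle by repeating $f_T$.

The runs fit in their batches. Those of the first batch take at most $30d^3L^9/\ell_J^2\le n$ epochs, because $K^4\ge d/\rho$. Those of a later batch take at most $C\rho d^2K^2L^6/\varepsilon^2\le n$ epochs before the last is lengthened.

**Step 1 (Concentration).** Let $F_t$ be the conditional mean of $f_t$ at the point proposed in epoch $t$. A probe is truncated with conditional probability at most $e^{-cL}$. By Hölder's inequality and the growth bound on $f_t$, truncation changes $\mathbb E[Y_tp(Z_t)]$ by at most $T^{-100}\|p\|_{L^2}$, for any polynomial $p$.

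The same holds for restricting a Gaussian average to $\mathcal X$, or to $|\langle Z,e\rangle|\le\sqrt L$ for a unit vector $e$. These errors are covered by the slack in our constants and are not displayed. In particular, it suffices to bound $\sum_t(F_t-f_t^*)$.

Let $\zeta_t$ be $Y_tZ_t$ minus its conditional mean, and let $w_t$ be predictable with $\|w_t\|\le1$. Recall that $|Y_t|\le\sqrt L$. With probability at least $1-T^{-5}$, every $\|Z_t\|^2$ is at most $dL$, and over every interval of $k$ probes
$$\Big|\sum(Y_t-F_t)\Big|\le L\sqrt k,\qquad\Big|\sum\langle\zeta_t,w_t\rangle\Big|\le L\sqrt k,\qquad\Big\|\sum\zeta_t\Big\|\le L\sqrt{dk}.\tag{A-5}$$
This is the Azuma inequality for sub-Gaussian increments, with a union bound.

The terms $Y_t(\langle Z_t,w_t\rangle^2-\|w_t\|^2)$ are conditionally sub-exponential at scale $C\sqrt L$. By the martingale Bernstein inequality, with probability at least $1-2e^{-x}$, all their centered partial sums up to length $N$ are bounded by
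$$C\sqrt L\,(\sqrt{Nx}+x).\tag{A-6}$$
We work on the event that all uses of these bounds below hold. It has probability at least $1-1/T$, and its complement adds a constant to the expected regret.

**Step 2 (Descent).** Let $g\in\mathcal F$ satisfy $\sup_{\mathcal X}|f_t-g|\le w$ throughout a run, and let $\bar F$ be the average of $F_t$ over the run. We claim that, for *any* geometry and every $u\in\mathcal K$,
$$\bar F\le(1-\lambda)g(u)+\lambda F_g(\mu,P)+\alpha+w,\qquad g(a')\le\bar F+w,\qquad|\bar Y-\bar F|\le\alpha.\tag{A-7}$$

The function $G_t(x)=\mathbb Ef_t\big((1-\lambda)x+\lambda(\mu+P^{-1/2}Z)\big)$ is convex. It satisfies $G_t(x_t)=F_t$ and
$$\nabla G_t(x_t)=\frac{1-\lambda}\lambda P^{1/2}\,\mathbb E_{t-1}[Y_tZ_t].$$
Since $\|Y_tZ_t\|\le L\sqrt d$, the usual bound for projected gradient descent gives
$$\sum_t\langle Y_tZ_t,P^{1/2}(x_t-u)\rangle\le RL\sqrt{dk}.$$
Write $x_t-u=(x_t-a)+(a-u)$. By (A-5), passing to conditional means costs at most $2RL\sqrt{dk}$. Hence
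$$\sum_t\big(G_t(x_t)-G_t(u)\big)\le4RL\sqrt{dk}/\lambda\le k\alpha.$$
Convexity gives $G_t(u)\le(1-\lambda)g(u)+\lambda F_g(\mu,P)+w$, which proves the first claim. The other two follow from Jensen's inequality and (A-5).

**Step 3 (Shape, with arbitrary drift).** Fix a cycle. Let $f$ be its first cost, $x^*\in\mathbb B$ a minimizer of $f$, and $\omega$ the total variation within the cycle.

We have $M\le21h/\ell$ and $L\sqrt M\le h/10$. The stopping rule and (A-5) therefore give, in every trial,
$$\sum_t(F_t-\hat F)\le2h+M\ell/2+h/10\le13h.\tag{A-8}$$
If the trial returns $(\mu,P)$, they also give
$$F_f(\mu,P)\le\hat F+\omega+0.6\,\ell.\tag{A-9}$$
A run lasts at most $N=d^3L^6M\le21d^3L^9/\ell^2$ epochs. Note that $\gamma\sqrt N\le5L^{-5/2}d^{-1/2}$.

**Step 4 (Shape, with small drift).** Suppose that $\omega\le\ell/100$ and $|\hat F-f^*|\le\ell/8$. We show that Shape returns a geometry that fits $f$ at level $\ell$.

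Let $s_i=F_f(x_i,P_i)-f^*$, and let $k_i$ be the length of trial $i$. After $k$ probes, the running sum of the trial is within $k\ell/7+h/10$ of $k(s_i-\ell/2)$. So a trial that returns has $s_i\le\ell$. For a trial that reaches the threshold, using (A-8) as well,
$$s_i\ge\ell/4,\qquad0.9h\le k_is_i\le16h.\tag{A-10}$$

For $t$ in trial $i$, put $H_t=H_{f_t}(x_i,P_i)\succeq0$. Let $A_i=\gamma\sum_tH_t$, summed over the trial, and let $\tilde P_i=P_1+\sum_{i'<i}A_{i'}$. Each summand $Y_tP_i^{1/2}(Z_tZ_t^\top-I)P_i^{1/2}$ in the update has conditional mean $H_t$. We prove by induction on $i$ that

- (a) $\|y-y'\|^2_{\tilde P_i}\le R^2/2$ for all $y,y'\in\mathbb B$ of $f$-gap at most $\ell$;
- (b) $\tfrac12\tilde P_i\preceq P_i\preceq\tfrac32\tilde P_i$;
- (c) $\Phi_i:=\|x_i-x^*\|_{P_i}^2\le R^2$.

All three hold for $i=1$. For a unit vector $e$, the points $(1-\ell/2)x^*\pm(\ell/2)e$ have gap at most $\ell$. So (a) and (b) imply $\tilde P_i,P_i\preceq(R/\ell)^2I$. Assume the three statements up to index $i$, and suppose that trial $i$ reaches the threshold.

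*Proof of (a).* During the trial, $F_t-f_t^*\in[s_i/2,2s_i]$. A point of $\mathbb B$ with $f$-gap at most $4s_i$ has $f_t$-gap at most $5s_i$. Contract it toward a minimizer of $f_t$ in $\mathbb B$ by the factor $(F_t-f_t^*)/(5s_i)$, and apply (1). For any two such points, the triangle inequality gives
$$\|y-y'\|_{H_t}^2\le200\rho s_i\log(e+2R/\ell)\le\rho Ls_i.\tag{A-11}$$
This covers all points of gap at most $\ell$, and also the pair $x_i,x^*$. Summing over trials with (A-10),
$$\|y-y'\|^2_{\tilde P_{i+1}}\le4dL+16\gamma\rho Lh\,d^3L^6=4dL+16\rho dL^3\le R^2/2.$$

*Proof of (b).* Take a $T^{-20}$-net of the unit sphere, of size at most $e^{dL/2}$. For each $e$ in the net and each power of two $\theta\in[1,T^5]$, consider the martingale $e^\top(P_{i'}-\tilde P_{i'})e$, keeping only the increments made while $e^\top P_{i'}e\le\theta$. By (A-6) with $x=dL$, it is bounded throughout the run by
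$$C\theta\gamma L\sqrt{Nd}\le C\theta L^{-3/2}.$$
Choose $\theta$ between $1.5$ and $3$ times $e^\top\tilde P_{i+1}e$. By the induction hypothesis, no increment so far has been dropped. Hence
$$|e^\top(P_{i+1}-\tilde P_{i+1})e|\le\tfrac14e^\top\tilde P_{i+1}e.$$
Both matrices have norm at most $T^{10}$, and $\tilde P_{i+1}\succeq I$. So (b) extends from the net to all directions. In particular, the test in step 2 of Shape is passed, and $P_{i+1}\succeq P_i/3$.

*Proof of (c).* Put $\delta_i=x_i-x^*$. Since projection is non-expansive,
$$\Phi_{i+1}\le\Phi_i+\delta_i^\top(P_{i+1}-P_i)\delta_i-2\eta\sum_t\langle Y_tZ_t,P_i^{1/2}\delta_i\rangle+3\eta^2\Big\|\sum_tY_tZ_t\Big\|^2.\tag{A-12}$$
Average the inequality $f_t(x^*)\ge f_t(X)+\langle\nabla f_t(X),x^*-X\rangle$ over $X\sim N(x_i,P_i^{-1})$, and integrate by parts. This gives
$$\langle\nabla_\mu F_{f_t}(x_i,P_i),\delta_i\rangle\ge s_i/2-\operatorname{tr}(P_i^{-1}H_t).$$
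By (A-11) and $\eta=2\rho L\gamma$, the two middle terms of (A-12) have conditional mean, per epoch, at most
$$-\eta s_i/2+2\eta\operatorname{tr}(P_i^{-1}H_t).$$

We bound the remaining contributions in turn.

- *The last term of (A-12).* Since $f_t-f_t^*\ge0$, restricting to $|\langle Z,e\rangle|\le\sqrt L$ shows that $\|\mathbb E_{t-1}[Y_tZ_t]\|\le2\sqrt L\,s_i$ and $H_t\preceq2Ls_iP_i$. With (A-5) and (A-10), we get $\|\sum_tY_tZ_t\|\le40\sqrt d\,L^{7/2}/\ell$. As $\eta\le2\ell/(dL^6)$, the last term is at most $\eta h/10$.
- *The trace terms.* The bound on $H_t$ gives $A_i\preceq48\gamma Lh\tilde P_i\preceq\tilde P_i$. Therefore $\operatorname{tr}(\tilde P_i^{-1}A_i)\le2\log(\det\tilde P_{i+1}/\det\tilde P_i)$. Over all trials, the trace terms sum to at most $16\rho Ld\log(R^2/\ell^2)\le\rho dL^2$.
- *The martingale terms.* By (c) at the earlier indices, (A-5), and (A-6) with $x=L$, they sum to at most $C\gamma R^2L\sqrt N+2\eta RL\sqrt N\le C\rho dL^{5/2}$.

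Summing (A-12) and using $k_is_i\ge0.9h$, we obtain
$$0\le\Phi_{i+1}\le C\rho dL^{5/2}-i\eta h/3.$$
This proves (c). For $i=d^3L^6$ we have $i\eta h=2\rho dL^3$, and the right side is negative. So some trial returns. Its geometry fits $f$ at level $\ell$, by $s_i\le\ell$, (a) and (b).

**Step 5 (The first batch).** Let $j^*$ be the largest $j\le J$ with $\omega\le\ell_j/100$, or $0$ if there is none. Put $\Gamma_j=F_f(\mu_j,P_j)-f^*$.

For $j\le j^*$, geometry $j$ fits $f$ at level $\ell_j$. Indeed, if geometry $j-1$ fits, then $x^*$ lies in the set $\mathcal K$ of the next Descent. So (A-7) gives
$$|\hat F_j-f^*|\le\ell_{j-1}/64+2\ell_j/64+\omega\le\ell_j/8,$$
and Step 4 applies.

For every $j$, (A-7) with $u=\mu_{j-1}$ gives $\hat F_j-f^*\le\Gamma_{j-1}+\ell_j/32+\omega$. With (A-9), this gives $\Gamma_j\le\Gamma_{j-1}+\ell_j+2\omega$. If $j^*<J$, then $\ell_{j^*}<200\omega$. Hence
$$\Gamma_j\le\ell_j+L\omega\qquad\text{for all }j.\tag{A-13}$$

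By (A-7), (A-8) and (A-13), the regret of the first batch is at most
$$C\sum_jd^3L^9/\ell_j+Cn(\ell_J+L\omega)\le Cn(K\varepsilon+L\omega).$$

**Step 6 (The later batches).** Fix a later batch. Let $g$ be its first cost, $x^g\in\mathbb B$ a minimizer of $g$, and $\omega_b\le\omega$ the variation within the batch. Let $e_j=\bar F-g^*$ for run $j$. By (A-7), every $u$ that is feasible for run $j$ satisfies
$$e_j\le g(u)-g^*+(\Gamma_j+2\omega)/K+\varepsilon_j+\omega_b.\tag{A-14}$$

For $j\le j^*$, we claim that $x^g$ is feasible, so that
$$e_j\le2\varepsilon_j+2\omega/K+\omega_b.$$
This is clear for $j=0$. If it holds for $j-1$, then $a_j$ has $f$-gap at most
$$e_{j-1}+\omega_b+2\omega\le\ell_j/4+5\omega\le\ell_j,$$
using $K\ge16$. The $f$-gap of $x^g$ is at most $2\omega\le\ell_j$. Since geometry $j$ fits $f$, we get $\|x^g-a_j\|_{P_j}\le R$, as claimed.

For $j>j^*$, take $u=a_j$ in (A-14). With (A-13),
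$$e_j\le e_{j-1}+2\omega_b+2\varepsilon_j+(L+2)\omega/K.$$
In this case $\varepsilon_{j^*}\le200\omega/K$. As $J\le L$, we conclude that for all $j$,
$$e_j\le2\varepsilon_j+CL^2(\omega/K+\omega_b).$$
The run lengths grow like $\varepsilon_j^{-2}$. The regret of the batch is therefore at most $Cn\big(\varepsilon+L^2(\omega/K+\omega_b)\big)$.

**Step 7 (The whole horizon).** By Steps 5 and 6, a cycle has regret at most $Cn(K\varepsilon+L^2\omega)$. There are at most $17T/((K+1)n)$ cycles, and their variations sum to at most $V$. The total regret is thus at most
$$C(\varepsilon T+L^2nV)\le CL^2\varepsilon T.$$
Finally, $\varepsilon\le2\varepsilon_*\le CL^{10/3}(\rho^{1/2}d^{5/2}V/T)^{1/3}$, which gives the theorem. ∎

## Appendix B: Proofs of additional results

**Proof of Proposition 1.** Put $\delta=y-x^*$ and $H=H_f(\mu,P)$. If $H_0\preceq\nabla^2f\preceq\kappa H_0$, then
$$\|\delta\|_H^2\le\kappa\|\delta\|^2_{H_0}\le2\kappa(f(y)-f^*)\le2\kappa s.$$

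A norm cost can be written as $f(x)=(\|A(x-x^*)\|^2+\beta^2)^{1/2}$ with $\beta\ge0$. We may assume $A\ne0$, so that $s>0$. Put $z=A\delta$, which satisfies $\|z\|^2\le s^2+2s\beta$.

If $\beta\ge s$, then $\nabla^2f\preceq A^\top A/\beta$, and $\|\delta\|_H^2\le3s$.

Now let $\beta<s$, so that $\|z\|^2\le3s^2$. Let $w=A(\mu+P^{-1/2}Z-x^*)$, with mean $\nu$ and covariance $S$. Then $\mathbb E\|w\|^2\ge s^2$. Define
$$\psi_\tau(\nu)=\mathbb Ee^{-\tau\|w\|^2}=\det(I+2\tau S)^{-1/2}\exp\big(-\tau\nu^\top(I+2\tau S)^{-1}\nu\big).$$
Diagonalize $S$ and use $e^{-x}\le(1+2x)^{-1/2}$ in each coordinate. This gives $\psi_\tau\le(1+2\tau s^2)^{-1/2}$.

The second derivative of $-\psi_\tau$ along $z$ is at most $2\tau\psi_\tau\,z^\top(I+2\tau S)^{-1}z$. Since $S=AP^{-1}A^\top$,
$$z^\top(I+2\tau S)^{-1}z\le\min\{3s^2,\ \|\delta\|_P^2/(2\tau)\}.$$

Apply the identity $\sqrt a=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-\tau a})\tau^{-3/2}\,d\tau$ to $a=\|w\|^2+\beta^2$. The second derivative of $\psi_\tau$ along $z$ is $O(\min\{\tau s^2,\|\delta\|_P^2\})$ uniformly in $\nu$, so we may differentiate under the integral. Substituting $\sigma=\tau s^2$,
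$$\|\delta\|_H^2\le\frac{s}{\sqrt\pi}\int_0^\infty\frac{\min\{3,\ \|\delta\|_P^2/(2\sigma)\}}{\sqrt{\sigma(1+2\sigma)}}\,d\sigma\le Cs\log(e+\|\delta\|_P).\qquad∎$$

**Proof of Proposition 2.** Apply Lemma 2 with $B=1$, $n=\Delta$, $K^3=q^2/(64m)$ and
$$\varepsilon=\min\{1/(52K),\ mK\sqrt{\delta/(8\Delta)}\}.$$
The cost is fixed throughout the batch, so $\mathcal G(\Delta)\ge c\varepsilon\Delta$. Therefore (2) is at least
$$c\varepsilon T+2\Delta V\ge c'\,T\min\{1/K,\ (m^2K^2V/T)^{1/3}\}$$
for an absolute constant $c'>0$. Here $K\asymp d^{1/3}(\log d)^{-2/3}$. When $T/V\ge d^{11/3}$ we have $m^2K^5V/T\le1$, so the second term is the smaller one. This is the stated bound. ∎

## References

Aras, E., K.-Y. Lee, A. Pananjady, and T. A. Courtade (2019). A family of Bayesian Cramér–Rao bounds, and consequences for log-concave priors. arXiv:1902.08582.

Bakhtiari, A., K. Jamieson, T. Lattimore, and L. Ratliff (2026). Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531.

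Besbes, O., Y. Gur, and A. Zeevi (2015). Non-stationary stochastic optimization. *Operations Research* 63(5). arXiv:1307.5449.

Bubeck, S. and R. Eldan (2016). Multi-scale exploration of convex functions and bandit convex optimization. *COLT*.

Bubeck, S., Y. T. Lee, and R. Eldan (2017). Kernel-based methods for bandit convex optimization. *STOC*.

Flaxman, A., A. Kalai, and H. B. McMahan (2005). Online convex optimization in the bandit setting: gradient descent without a gradient. *SODA*.

Fokkema, H., D. van der Hoeven, T. Lattimore, and J. Mayo (2024). Online Newton method for bandit convex optimisation. *COLT*.

Gross, L. (1975). Logarithmic Sobolev inequalities. *American Journal of Mathematics* 97(4).

Lattimore, T. and A. György (2023). A second-order method for stochastic bandit convex optimisation. *COLT*.

Liu, X., D. Baudry, J. Zimmert, P. Rebeschini, and A. Akhavan (2025). Non-stationary bandit convex optimization: a comprehensive study. arXiv:2506.02980.

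Rajaraman, N. and Y. Han (2026). The price of hidden curvature: improved lower bounds for bandit convex optimization. arXiv:2607.18652.

Wang, Y. (2022). On adaptivity in non-stationary stochastic optimization with bandit feedback. arXiv:2210.05584.
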